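# The order of the adjoint torsion form at ideal points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénard bounded the order of the adjoint torsion form at an ideal point of a character curve by the Euler characteristic of a dual surface, under several hypotheses on that surface. We prove a bound for every dual surface, which specializes to his. It follows from an exact formula for the order. We also compute the order at every ideal point of every two-bridge knot. This answers Bénard's question of whether his bound is always sharp: it is not, and the gap can be arbitrarily large.

## 1. Introduction

### Setting

Let $M$ be a compact connected oriented 3-manifold whose boundary is a torus, and let $\Gamma=\pi_1M$. The augmented character variety parametrizes $\mathrm{SL}_2(\mathbb C)$-characters of $\Gamma$ together with a peripheral eigenvalue $\lambda:\pi_1\partial M\to\mathbb C^*$.

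Let $Y$ be the smooth projective model of a one-dimensional component containing an irreducible character. There is an absolutely irreducible tautological representation $\rho:\Gamma\to \mathrm{SL}_2(\mathbb C(Y))$. Its traces and the values of $\lambda$ generate $\mathbb C(Y)$.

We assume the two conditions needed to define the torsion form: $\lambda^2\ne1$ and $\dim H^1(M;\mathrm{Ad}\rho)=1$. The second holds when the component is generically reduced. The adjoint Reidemeister torsion is then a nonzero rational 1-form $\omega$ on $Y$ [P, Mar, B1]. We write $v(\omega)$ for its order at $v\in Y$.

The group $\Gamma$ acts on the Bass–Serre tree $T$ of $v$. A surface $\Sigma\subset M$ is *dual* to $v$ if its preimage in the universal cover $\widetilde M$ is the preimage of the edge midpoints under an equivariant map $\widetilde M\to T$ transverse to them. Every ideal point has an essential dual surface when $M$ is irreducible [CS, S].

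### Previous results

The best previous bound that I know is the following.

**Theorem (Bénard [B1, Theorem 1.3]).** *Let $\Sigma$ be an essential surface dual to an ideal point $v$. Suppose that*

- (a) *$\Sigma$ consists of $n$ parallel copies of a connected surface $\Sigma_1$;*
- (b) *$\Sigma_1$ separates $M$;*
- (c) *both sides of $\Sigma_1$ are handlebodies;*
- (d) *$\rho$ is irreducible on $\pi_1\Sigma_1$.*

*Then $v(\omega)\le n(-\chi(\Sigma_1)-1)$.*

The version proved there, Theorem 7.1, also assumes that $\rho|_{\pi_1\Sigma_1}$ is not residually central. Bénard deduces a bound on the genus of $Y$ when $b_1(M)=1$, the curve is smooth, the Alexander polynomial has simple roots, and every ideal point satisfies these hypotheses. He asks whether the bound of his Theorem 1.3 is always sharp.

Other torsion functions are studied at ideal points in [K, B2]. Yoon [Y] gives a closed formula for the adjoint torsion of two-bridge knots.

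### New results

Summing over the components $F$ of $\Sigma$, put
$$c(\Sigma)=\sum_F\max(0,-\chi(F)-1),\qquad \chi_-(\Sigma)=\sum_F\max(0,-\chi(F)).$$

Put $\varepsilon(v,\Sigma)=1$ if there is a homomorphism $\sigma:\Gamma\to\{\pm1\}$, trivial on loops in $M\setminus\Sigma$, such that $(\rho,\lambda)\mapsto(\sigma\rho,\sigma\lambda)$ induces a non-identity automorphism of $Y$ fixing $v$. Otherwise put $\varepsilon(v,\Sigma)=0$. If every component of $\Sigma$ separates, then $\sigma$ must be trivial, so $\varepsilon=0$.

**Theorem A.** *For every ideal point $v$ and every surface $\Sigma$ dual to $v$,*
$$v(\omega)\le c(\Sigma)+\varepsilon(v,\Sigma)\qquad\text{and}\qquad v(\omega)\le\chi_-(\Sigma)-1 .$$

The components of $\Sigma$ may be closed, non-separating or non-parallel. Nothing is assumed about their complement or about the restriction of $\rho$ to them. Under (a)–(d), the first inequality is Bénard's.

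The term $\varepsilon$ cannot be dropped. The knot $5_2$ has an ideal point dual to parallel copies of a genus one Seifert surface. There $c(\Sigma)=0$ and $v(\omega)=1$ [B1, §§1, 6].

Theorem A follows from an exact formula for $v(\omega)$, **Theorem B** in §4. That formula expresses the defect in terms of a deformation space of the limiting representations. It also gives a genus bound with no hypothesis on smoothness, on the Alexander polynomial or on the surfaces.

**Corollary.** *Suppose that no finite point of $Y$ has a central character, that is, one with all traces $\pm2$. This is automatic if $b_1(M)=1$ [B1, §3.3]. Then, for any choice of dual surfaces,*
$$2g(Y)-2\le\sum_{v\ \mathrm{ideal}}\min\{c(\Sigma_v)+\varepsilon(v,\Sigma_v),\ \chi_-(\Sigma_v)-1\}.$$

**Theorem C** in §6 computes $v(\omega)$ at all ideal points of all two-bridge knots. It leads to the answer to Bénard's question.

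**Theorem D.** *For $k=2$ and for every odd $k\ge3$, there is a hyperbolic two-bridge knot with an ideal point $v$ such that:*

1. *some connected essential surface dual to $v$ satisfies* (a)–(d);
2. *$v(\omega)=k-2$;*
3. *every essential surface satisfying* (a)–(d) *has $n(-\chi(\Sigma_1)-1)\ge2k-3$.*

*For $k=2$ one can take the knot $6_2$.*

Conditions (a)–(d) are the hypotheses of the theorem to which the question refers. I make no claim about the additional residual hypothesis for these examples.

## 2. Torsion and lattices

Fix $v\in Y$. Let $K=\mathbb C((t))$ be the completion at $v$, and put $\mathcal O=\mathbb C[[t]]$ and $\mathfrak g=\mathfrak{sl}_2(K)$. We use the basis $E_+=E_{12}$, $E_0=\mathrm{diag}(1,-1)$, $E_-=E_{21}$ of $\mathfrak g$.

Let $C^*$ be the complex of equivariant cellular cochains on $\widetilde M$ with values in $\mathfrak g$. Lifts of the cells and the basis of $\mathfrak g$ give bases $\mathbf c^i$ of $C^i$.

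The cohomology of $C^*$ vanishes outside degrees 1 and 2. The cocycle $\xi=(d\rho/dt)\rho^{-1}$ spans $H^1$, since some trace is nonconstant. Let $H\in\mathfrak g$ act by $\pm1$ on the $\lambda^{\pm1}$-eigenlines of the peripheral group. By duality,
$$\beta:H^2(C)\to K,\qquad \beta(\eta)=\langle\operatorname{tr}(H\eta),[\partial M]\rangle$$
is an isomorphism.

Choose a cocycle $\eta$ with $\beta(\eta)=1$, and tuples $\mathbf b^i$ in $C^i$ such that $d\mathbf b^i$ is a basis of $dC^i$. Up to a nonzero constant, the definition of $\omega$ in [B1, §4] reads
$$\omega=\frac{[d\mathbf b^0,\xi,\mathbf b^1:\mathbf c^1]\,[d\mathbf b^2:\mathbf c^3]}{[\mathbf b^0:\mathbf c^0]\,[d\mathbf b^1,\eta,\mathbf b^2:\mathbf c^2]}\;dt. \tag{1}$$
Here brackets denote determinants of changes of basis. The form is invariant under simple homotopy equivalence.

The next lemma is a variant of the valuation formula of [GKZ, Appendix A], which is also used in [B1].

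**Lemma 1.** *Let $A^*\subset C^*$ be a subcomplex of full $\mathcal O$-lattices. Let $a_i$ be the valuation of the determinant of a basis of $A^i$ relative to $\mathbf c^i$. Let $\ell_i$ be the length of the torsion of $H^i(A)$. Suppose that $[\xi]$ is $t^p$ times a generator of $H^1(A)/\mathrm{torsion}$, and that $\beta(H^2(A))=t^q\mathcal O$. Then*
$$v(\omega)=\sum_i(-1)^{i+1}(a_i+\ell_i)+p+q.$$

*Proof.* Take $\mathbf b^i$ to be a basis of a complement of the cocycles in $A^i$. Up to coboundaries, $\xi=t^p\xi_0$ and $\eta=t^{-q}\eta_0$, where $\xi_0,\eta_0$ are cocycles of $A$ generating its cohomology modulo torsion. With $\xi_0,\eta_0$ in place of $\xi,\eta$, the bracket of degree $i$ in (1) has valuation $\ell_i+a_i$. ∎

## 3. Rigid marked surfaces

The vertices of $T$ are the homothety classes of lattices $\Lambda\subset K^2$. The edges at $[\Lambda]$ correspond to lines in $\Lambda/t\Lambda$, and the ends of $T$ correspond to lines in $K^2$. The group $\Gamma$ preserves the bipartition of $T$. It fixes no end, since $\rho$ is absolutely irreducible. It fixes a vertex exactly when $v$ is finite.

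Let $F=\bigsqcup_e F_e$ be a two-sided properly embedded surface in $M$, possibly empty. Its *pieces* are the components of the complement of an open collar of $F$. A *marking* is an equivariant map $f$ from the lifted pieces in $\widetilde M$ to the vertices of $T$.

Let $n_e=d(f(x),f(y))$, where $x,y$ are the lifted pieces on the two sides of a lift of $F_e$. Components with $n_e=0$ can be deleted. We call $(F,f)$ a *marked surface* if all $n_e\ge1$. A dual surface is a marked surface with all $n_e=1$.

Write $f(x)=[\Lambda_x]$, and let $\Gamma_x$ be the stabilizer of the lifted piece $x$. Borrowing a term from train track theory, the *gates* of $x$ are the first edges of the geodesics from $f(x)$ to $f(y)$, for $y$ adjacent to $x$. We regard them as lines in $\Lambda_x/t\Lambda_x$.

**Definition.** A marked surface is *rigid* if, for every $x$, no nonzero element of $\mathfrak{sl}(\Lambda_x/t\Lambda_x)$ both commutes with $\Gamma_x$ and preserves every gate of $x$.

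**Lemma 2.**

1. *Let $v$ be ideal, let $(F,f)$ be a marked surface, and let $w_e\ge0$ be integers. There is a rigid marked surface $(F',f')$, with $F'$ a nonempty union of components of $F$, such that $\sum w_en'_e\le\sum w_en_e$.*
2. *If $v$ is finite and its character is not central, the empty surface has a rigid marking.*

*Proof.* (1) Among all markings of $F$, allowing $n_e=0$, choose one that lexicographically minimizes the vector
$$\Big(\sum w_en_e,\ n_1,\ n_2,\dots\Big).$$
Delete the components with $n_e=0$. Some component remains, since $\Gamma$ fixes no vertex.

Suppose that rigidity fails at a lift $x$ of a piece $N$, because of an element $a\ne0$. Every gate of $x$ is an eigenline of $a$. So there are one or two gates, and each is $\Gamma_x$-invariant. In particular, each end of a collar lying on $N$ has a well-defined gate.

We can therefore move $f(x)$ one step through a gate, and extend the move equivariantly. Each end of the collar of $F_e$ lying on $N$ changes $n_e$ by $-1$ if it uses that gate, and by $+1$ otherwise. This also holds when both ends lie on $N$, because $n_e$ is then even and so at least 2.

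If there were only one gate, this move would contradict minimality. So there are two gates. The two possible moves change our vector by opposite amounts, so neither changes it. It follows that every collar meeting $N$ has both ends on $N$, one at each gate. Since $M$ is connected, $N$ is the only piece.

Make one of the two moves. The new marking is again minimal, and one of its gates points back to the previous vertex. If it is not rigid, it again has exactly two gates, and we move through the other one.

If this process never stops, the successive images $p_i$ of $x$ form a geodesic ray. The $n_e$ stay constant, so $d(p_i,\gamma p_i)$ is bounded in $i$ for each $\gamma\in\Gamma$. Then $\Gamma$ fixes an end of $T$, a contradiction.

(2) Start at a fixed vertex. The residual image of $\Gamma$ contains an element with distinct eigenvalues. If a nonzero $a$ commutes with this image, then $a$ has two eigenlines, both invariant. So a non-rigid fixed vertex has two fixed neighbours. Walking without backtracking, we reach a rigid vertex, since $\Gamma$ fixes no end. ∎

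## 4. The exact formula

Let $v$ be any point of $Y$, and let $(F,f)$ be a rigid marked surface.

### The local model

Give $M$ a cell structure in which the pieces are triangulated subcomplexes and the collars $F_e\times[0,1]$ are products. Call a cell *vertical* if it is the product of a cell of $F$ with $(0,1)$.

Choose a maximal tree in each $F_e$, and extend the copies of these trees to maximal trees of the pieces. Collapse the trees of the pieces to points, and each product (tree of $F_e$)$\times[0,1]$ to $[0,1]$. This gives a simple homotopy equivalence $M\to M'$. In $M'$, each piece has one vertex and each collar has one vertical edge.

View $\rho$ as a local system on $M'$. At each vertex, choose a basis of a lattice in the class given by $f$. Transport along an edge $\gamma$ of a piece is then a matrix $g_\gamma\in\mathrm{SL}_2(\mathcal O)$. Transport along the vertical edge of $F_e$ is a scalar multiple of a matrix $U_e\in M_2(\mathcal O)\setminus tM_2(\mathcal O)$, and $v(\det U_e)=n_e$. These matrices form an $\mathcal O$-point $z$ of the smooth variety
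$$\mathcal Z=\prod_\gamma \mathrm{SL}_2\times\prod_e\mathbb P(M_2).$$
(Letting the matrices on the edges of a graph degenerate is a familiar way to compactify character varieties of free groups; compare [Man].)

The point $z$ lies on the subscheme $\mathcal W\subset\mathcal Z$ defined by one matrix equation for each 2-cell of $M'$:

- for a 2-cell of a piece, the product of the $g_\gamma^{\pm1}$ around its boundary is $I$;
- for an edge $\gamma$ of $F_e$, with copies $\gamma_0,\gamma_1$ at the two ends of the collar, $g_{\gamma_0}U_e=U_eg_{\gamma_1}$.

The group $\mathcal G=\prod_{\text{pieces}}\mathrm{SL}_2$ acts on $\mathcal Z$ and $\mathcal W$ by changes of basis.

The matrix $U_e(0)$ has rank one. Its image and kernel are the gates at the two ends of the vertical edge. So an element of $\operatorname{Lie}\mathcal G$ fixing $z(0)$ commutes with the groups of the pieces and preserves all gates. By rigidity it is zero.

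Choose a smooth locally closed subvariety $\mathcal S\subset\mathcal Z$ through $z(0)$ whose tangent space is complementary to that of the orbit. Then $\mathcal G\times\mathcal S\to\mathcal Z$ is étale at $(1,z(0))$. By Hensel's lemma, we may change our bases so that $z\in\mathcal S(\mathcal O)$.

Let $(R,\mathfrak m)$ be the local ring of $\mathcal W\cap\mathcal S$ at $z(0)$, with the map $z^*:R\to\mathcal O$. Define four integers:

- $h=\dim\mathfrak m/\mathfrak m^2$;
- $\nu=\min v(z^*\mathfrak m)$;
- $\ell$, the length of the torsion of $\Omega_{R/\mathbb C}\otimes_R\mathcal O$;
- $\delta$, the least integer such that $t^\delta H\in\mathfrak{sl}(\Lambda_x)$ for every lifted piece $x$ meeting $\widetilde\partial$.

Here $\widetilde\partial$ is the component of $\partial\widetilde M$ corresponding to the chosen peripheral group. The arc $z$ is nonconstant, since some $(\operatorname{tr}\rho(\gamma))^2$ is nonconstant. So $h\ge1$ and $1\le\nu<\infty$. Also $\delta\ge0$, since $\det H=-1$.

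**Theorem B.** *For every rigid marked surface,*
$$v(\omega)=\sum_e n_e\big(-\chi(F_e)-1\big)-\delta-(\ell-\nu+1). \tag{2}$$
*If $h\ge2$, then $\ell-\nu+1\ge h-1$. If $h=1$, then $\ell=0$, $\nu\le2$ and $\nu-1-\delta\le\varepsilon(v,F)$. In particular,*
$$v(\omega)\le\sum_e n_e\big(-\chi(F_e)-1\big)+\varepsilon(v,F). \tag{3}$$

For example, suppose that some $n_e=1$. Then $\nu=1$, because $\det U_e\in\mathfrak m$. In this case $v(\omega)$ equals the sum in (2) if and only if $\delta=0$ and the local model is a smooth curve.

### Proof of Theorem B

**Step 1: a lattice subcomplex.** Put $L_x=\mathfrak{sl}(\Lambda_x)\subset\mathfrak g$. This lattice is self-dual for the trace form. It has the same covolume as $\mathfrak{sl}_2(\mathcal O)$, because $\det\mathrm{Ad}\,g=1$ for $g\in \mathrm{GL}_2(K)$.

Let $x,y$ be adjacent across a lift of $F_e$, and put $s=t^{n_e}$. To compute, rescale $\Lambda_y$ and choose bases with $\Lambda_x=\langle e_1,e_2\rangle$ and $\Lambda_y=\langle e_1,se_2\rangle$. Then $U_e=\mathrm{diag}(1,s)$, the gate at $x$ is $\langle e_1\rangle$, and
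$$L_x=\langle E_+,E_0,E_-\rangle,\qquad L_y=\langle s^{-1}E_+,E_0,sE_-\rangle.$$
Put
$$J=L_x+L_y=\langle s^{-1}E_+,E_0,E_-\rangle,\qquad J^+=\langle s^{-1}E_+,s^{-1}E_0,E_-\rangle.$$

On either $M$ or $M'$, let $B^*$ consist of the cochains with values in $L_x$ on the cells of each lifted piece $x$, and in the corresponding $J$ on vertical cells. It is a subcomplex. The collapse induces a quasi-isomorphism $B^*(M')\to B^*(M)$, by the five lemma applied to restriction to the pieces.

On $M'$, define $A^*$ from $B^*$ by replacing $J$ with $J^+$ on the vertical *edges* only. An element stabilizing both lattices has the form $g=\left(\begin{smallmatrix}a&b\\ sc&d\end{smallmatrix}\right)$ with $a,b,c,d\in\mathcal O$, and
$$gE_0g^{-1}-E_0=-2abE_++2sbcE_0+2scdE_-\in sJ.$$
So the group of $F_e$ acts trivially on $J^+/J$. Since each collar has only one vertical edge, $dA^1\subset A^2$. Thus $A^*$ is a subcomplex.

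A $j$-cell of $F_e$ gives a vertical $(j+1)$-cell, which contributes $-n_e$ to $a_{j+1}$. The vertical edge contributes a further $-n_e$ to $a_1$. Hence
$$\sum_i(-1)^{i+1}a_i=\sum_en_e(-\chi(F_e)-1). \tag{4}$$

**Step 2: $\ell_3=0$ and $q=-\delta$.** The complexes $A^*$ and $B^*(M')$ agree in degrees 2 and 3. So we may prove this for $B^*=B^*(M)$.

We claim that $H^3(M,\partial M;B)=0$. If not, there is a nonzero $\mathcal O$-linear map $\psi:B^3\to\mathbb C=\mathcal O/t$ that kills the coboundaries of all cochains vanishing on $\partial M$.

Orient all 3-cells by the orientation of $M$. Then $\psi$ is an equivariant family of functionals on the lattices of the 3-cells of $\widetilde M$. The functionals of two adjacent cells agree on the lattice of their common face. We therefore obtain a $\Gamma_x$-invariant functional $\psi_x:L_x\to\mathbb C$ for each lifted piece. For each lifted collar we obtain a functional on $J$ extending $\psi_x$ and $\psi_y$.

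Write $\psi_x=\operatorname{tr}(a\,\cdot)$ with $a\in L_x/tL_x$. Then $a$ commutes with $\Gamma_x$. Since $E_+\in tJ$, we have $\operatorname{tr}(aE_+)=0$, so $a$ preserves the gate $\langle e_1\rangle$. This holds for every gate, so $a=0$ by rigidity. As $J=L_x+L_y$, we get $\psi=0$. This proves the claim.

It follows that $H^3(B)=0$ and that $H^2(B)\to H^2(\partial M;B)$ is onto. Every 2-cochain on $\partial M$ is a cocycle, so
$$\beta(H^2(B))=\sum_{x\text{ meeting }\widetilde\partial}\operatorname{tr}(HL_x)=t^{-\delta}\mathcal O.$$
The last equality uses the self-duality of $L_x$.

**Step 3: $\ell_1=0$, $\ell_2=\ell$ and $p=\nu-1$.** Send a tangent vector $\dot g_\gamma$ to $\dot g_\gamma g_\gamma^{-1}$, and send $\dot U_e$ to the trace-free part of $\dot U_eU_e^{-1}$. For $U_e=\mathrm{diag}(1,s)$, the second map is an isomorphism $M_2(\mathcal O)/\mathcal OU_e\to J^+$. So these maps identify $z^*T\mathcal Z$ with $A^1$.

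Under this identification, the infinitesimal action of $\mathcal G$ is $\pm d:A^0\to A^1$. The vector $z'=dz/dt$ is a cocycle representing $[\xi]$, since $\rho$ is, up to scalars, given by products of the coordinates of $z$ and their inverses.

Let $Q$ be the holonomy around a 2-cell. By Fox calculus, its derivative at $z$ in the direction $u\in A^1$ is the value of $du$ on that cell. The equation of $\mathcal W$ for the cell is $Q-I=0$ if the cell lies in a piece, and $(Q-I)U_eg_{\gamma_1}=0$ if it is vertical. Both $\mathfrak{sl}_2(\mathcal O)$ and
$$JU_e=\langle E_{12},\ E_{11}-sE_{22},\ E_{21}\rangle$$
are direct summands of $M_2(\mathcal O)$. Hence the Jacobian of the equations of $\mathcal W$ at $z$ is $d:A^1\to A^2$ followed by a split injection.

By the choice of $\mathcal S$,
$$A^1=dA^0\oplus z^*T\mathcal S.$$
So $H^1(A)$ is the kernel of $d$ on $z^*T\mathcal S$. It is torsion-free of rank one. The vector $z'$ is $t^{\nu-1}$ times a primitive vector, so $p=\nu-1$.

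Let $\mathrm{Jac}$ be the Jacobian at $z$ of the equations restricted to $\mathcal S$. The torsion of $H^2(A)$ equals the torsion of $A^2/dA^1$, because $A^3$ is free. Its length is therefore the sum of the valuations of the nonzero invariant factors of $\mathrm{Jac}$. The transpose of $\mathrm{Jac}$ presents $\Omega_{R/\mathbb C}\otimes\mathcal O$, so this length is $\ell$.

Formula (2) now follows from Lemma 1 and (4).

**Step 4: the case $h\ge2$.** Let $D=\dim\mathcal S$. The matrix $\mathrm{Jac}$ has rank $D-1$ over $K$. Modulo $t^\nu$ it is a constant matrix of rank $D-h$. So $D-h$ of its invariant factors are units, and the remaining $h-1$ nonzero ones are divisible by $t^\nu$.

Thus $\ell\ge(h-1)\nu$, and $\ell=0$ if $h=1$. For $h\ge2$ we get
$$\ell-\nu+1\ge(h-2)\nu+1\ge h-1.$$

**Step 5: the case $h=1$.** The completion of $R$ is a quotient of a power series ring in one variable. After changing $t$, we may assume that all coordinates of $z$ lie in $\mathbb C[[t^\nu]]$. Let $\theta$ generate the Galois group of $K/\mathbb C((t^\nu))$.

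Take the base point on $\partial M$, in a piece, and write $\rho$ and $H$ in the chosen basis there. Each $\rho(\gamma)$ has determinant 1 and is a scalar multiple of a $\theta$-invariant matrix. Hence $\theta\rho=\sigma\rho$ for a homomorphism $\sigma:\Gamma\to\{\pm1\}$. This homomorphism is trivial on the groups of the pieces, since the $g_\gamma$ are $\theta$-invariant.

The matrix $\theta H$ commutes with the peripheral group and has determinant $-1$. So $\theta H=\pm H$, and correspondingly $\theta\lambda=\sigma\lambda^{\pm1}$. Therefore $\theta^2$ fixes $\mathbb C(Y)$, which is dense in $K$. This gives $\nu\le2$.

If $\nu=1$ there is nothing more to prove. If $\nu=2$, there are two cases.

- If $\theta H=-H$, the entries of $H$ are odd in $t$. They cannot all lie in $\mathcal O$, since they would then lie in $t\mathcal O$, whereas $\det H=-1$. So $\delta\ge1$.
- If $\theta H=H$, then $\theta$ induces the automorphism $(\rho,\lambda)\mapsto(\sigma\rho,\sigma\lambda)$ of $Y$. It is nontrivial and fixes $v$. So $\varepsilon(v,F)=1$.

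In both cases $\nu-1-\delta\le\varepsilon(v,F)$. ∎

## 5. Proofs of Theorem A and the Corollary

Regard $\Sigma$ as a marked surface with all $n_e=1$. Apply Lemma 2(1) with $w_e=\max(0,-\chi(F_e)-1)$. Since $F'\subset\Sigma$, we have $\varepsilon(v,F')\le\varepsilon(v,\Sigma)$. So (3) gives
$$v(\omega)\le\sum w_en'_e+\varepsilon(v,F')\le c(\Sigma)+\varepsilon(v,\Sigma).$$

Next apply Lemma 2(1) with $w_e=\max(0,-\chi(F_e))$. For the resulting surface $F'$, (3) gives
$$v(\omega)\le\chi_-(\Sigma)-\sum n'_e+\varepsilon(v,F').$$
We always have $\sum n'_e\ge1$. If $\varepsilon(v,F')=1$, the dual graph of $F'$ contains a cycle. The sum of the $n'_e$ along this cycle is even, because $\Gamma$ preserves the bipartition of $T$. So $\sum n'_e\ge2$ in that case. This proves Theorem A.

At a finite point whose character is not central, Lemma 2(2) and (3) with $F=\emptyset$ give $v(\omega)\le0$. The Corollary follows, since the divisor of $\omega$ has degree $2g(Y)-2$. ∎

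## 6. Two-bridge knots

Let $M$ be the exterior of the two-bridge knot of slope $r\in\mathbb Q$, where $r$ has odd denominator greater than 1. Then $M=V_\infty\cup_SV_r$. Here $S$ is a four-holed sphere, and $V_s$ is the exterior of the rational tangle in which the curve of slope $s$ on $S$ bounds a disc. Let $m$ be the eigenvalue of a meridian, and put $x=m+m^{-1}$.

A path $\infty=s_0,s_1,\dots,s_{k+1}=r$ in the Farey graph is *minimal* if its two edges at each interior vertex $s_i$ are separated by $b_i\ge2$ triangles. A *labelling* of it is a choice of numbers
$$\zeta_i\in\{2\cos(j\pi/b_i):0<j<b_i\},\qquad 1\le i\le k,$$
not all zero. Let $\alpha$ and $\alpha'$ be the numbers of consecutive zeros at the beginning and at the end of $(\zeta_1,\dots,\zeta_k)$.

**Theorem C.** *The form $\omega$ is defined on every curve of irreducible characters of $M$. Each ideal point $v$ has a labelled minimal path such that the trace of the curve of slope $s_i$ tends to $2-\zeta_i^2$. Every labelled minimal path occurs. Moreover $v(m)=\pm1$ and*
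$$v(\omega)=k-2+\alpha+\alpha'.$$

The enumeration of ideal points by continued fractions is due to Ohtsuki [O]. The new assertion is the formula for $v(\omega)$. It gives the orders $1,1,3$ for $5_2$ and $1,1,1,5$ for $6_1$, in agreement with [B1, §6].

### Markoff maps

We use Bowditch's Markoff maps [Bo]; see [Ch] for a related description of two-bridge character varieties.

Let $\tau_s$ be the trace of the curve of slope $s$, and let the indices $1,2,3$ denote the vertices of a Farey triangle. By Fricke's theorem, the characters of $S$ with all four boundary traces equal to $x$ form the surface
$$\Phi:=\sum\tau_i^2+\tau_1\tau_2\tau_3-2x^2\sum\tau_i+x^4+4x^2-4=0.$$
The vertex $3'$ across the edge $12$ satisfies $\tau_3+\tau_{3'}=2x^2-\tau_1\tau_2$.

Substituting $\tau_i=2-X_i^2$ gives $\Phi=(\sum X_i^2+x^2-4)^2-(X_1X_2X_3)^2$. Hence these characters are given by $\tau_s=2-X_s^2$, where $s\mapsto X_s$ is a *Markoff map*. This means that, on all triangles,
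$$X_1^2+X_2^2+X_3^2-X_1X_2X_3=4-x^2,\qquad X_3+X_{3'}=X_1X_2. \tag{5}$$

For fixed $x$, the characters extending over $V_s$ form the line $\tau_s=2$, that is, $X_s=0$. Let $y,w$ be the other two values on a triangle at $s$. Then $y^2+w^2=4-x^2$. Define, up to sign,
$$P_s=yw,\qquad D_s=w\,\partial_y-y\,\partial_w.$$
The vector field $D_s$ kills $x$ and is tangent to $X_s=0$. The commutator of the two meridians generating $\pi_1V_s$ has trace $2+P_s^2$.

The irreducible characters of $M$ are thus given by $X_\infty=X_r=0$ and $P_\infty\ne0$. On them $P_r\ne0$ as well. We write $D=D_\infty$ and regard each $X_s$ as a polynomial on the plane $X_\infty=0$.

**Lemma 3.** *At an irreducible character with $m\ne\pm1$ and $DX_r\ne0$, we have $\dim H^1(M;\mathrm{Ad})=1$. Up to a nonzero constant,*
$$\omega=\frac{P_\infty P_r}{DX_r}\,\frac{dm}{m}.$$

*Proof.* Heusener and Porti [HP] computed the torsion volume forms of free groups. In ranks two and three they are constant multiples of
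$$dt_1\,dt_2\,dt_{12}\qquad\text{and}\qquad\frac{dt_1\,dt_2\,dt_3\,dt_{12}\,dt_{13}\,dt_{23}}{t_{123}-t_{213}},$$
where the $t$'s are traces of products of generators.

The second form is the residue form of Fricke's equation, which is monic quadratic with roots $t_{123},t_{213}$. So it equals $\pm dx_1\,dx_2\,dx_3\,dx_4\wedge\Omega$, where the $x_i$ are the boundary traces of $S$. On the surface $\Phi=0$,
$$\Omega=\frac{d\tau_1\wedge d\tau_2}{\partial\Phi/\partial\tau_3}=-4\,\frac{dX_1\wedge dX_2}{2X_3-X_1X_2}.$$
The surface is smooth at our point, because $\partial\Phi/\partial\tau_\infty=P_\infty^2$.

Along $X_s=0$ we have $\iota_{D_s}\Omega=\pm2\,dX_s$. Hence $\Omega(D_\infty,D_r)=\pm2\,DX_r$. On $V_s$ we have $dt_{12}(D_s)=\pm2P_s$.

Consider the Mayer–Vietoris sequence with adjoint coefficients,
$$0\to H^1(M)\to H^1(V_\infty)\oplus H^1(V_r)\to H^1(S)\to H^2(M)\to0.$$
The differentials of the meridian traces map each of the two middle terms onto $\mathbb C^4$. The kernels are $\mathbb CD_\infty\oplus\mathbb CD_r$ and the tangent plane of $\Phi=0$. The middle map is an isomorphism between these kernels, since $DX_r\ne0$. On the quotients it is the incidence matrix of a 4-cycle.

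So $H^1(M)$ is one-dimensional, with coordinate $dx$. The cokernel has as coordinate a signed sum $\sum\pm dx_i$. Since $\operatorname{tr}(H\dot\rho\rho^{-1})=2\dot m/m$ on a meridian, the connecting map followed by $\beta$ is $\frac{2}{m-m^{-1}}\sum\pm dx_i$.

Multiplicativity of torsion [Mi] now gives, up to a constant,
$$\omega=\frac{dt_{12}(D_\infty)\,dt_{12}(D_r)}{\Omega(D_\infty,D_r)}\cdot\frac{dx}{m-m^{-1}}.$$
Finally, $dx=(m-m^{-1})\,dm/m$. ∎

### Proof of Theorem C

Let $v$ be an ideal point of a curve of irreducible characters. Extend its absolute value to a finite extension of $K$ containing the $X_s$. Call a slope $s$ *bounded* if $|X_s|\le1$.

**The path.** We use a non-archimedean form of Bowditch's connectedness argument. Suppose that a triangle has $|X_1|,|X_2|>1$ and $|X_3|<|X_1X_2|$. Then $|X_{3'}|=|X_1X_2|$. By induction, no vertex beyond the edge $12$ is bounded.

Both $\infty$ and $r$ are bounded. Hence every Farey edge separating them has a bounded endpoint: otherwise, apply the last observation to the first edge that does not. So there is a path of bounded vertices from $\infty$ to $r$. Take a shortest such path $s_0,\dots,s_{k+1}$. It is minimal.

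If $|x|\le1$, then (5) makes every slope bounded, and $v$ is finite. So $|x|>1$. By (5), every vertex forming a triangle with an edge of the path has $|X|=|x|$.

Put $y_i=X_{s_i}$. Let $w_i$ be the value at the third vertex of the first of the $b_i$ triangles at $s_i$. Thus $|w_i|=|x|$. Define polynomials by
$$[0]=0,\qquad [1]=1,\qquad [j+1](y)=y\,[j](y)-[j-1](y).$$
The roots of $[b]$ are the numbers $2\cos(j\pi/b)$ with $0<j<b$. They are simple, and $[b-1]=\pm1$ at each of them. Going around $s_i$ gives
$$y_{i+1}=[b_i](y_i)\,w_i-[b_i-1](y_i)\,y_{i-1}. \tag{6}$$
Hence $|[b_i](y_i)|<1$. So the residue $\zeta_i$ of $y_i$ is a root of $[b_i]$, and $|[b_i]'(y_i)|=1$.

**The denominator.** We have $Dy_0=0$ and $|Dy_1|=|x|$. Differentiating the first equation of (5) on the triangle with values $y_{i-1},y_i,w_i$ gives
$$|Dw_i|\le\max(|Dy_{i-1}|,|Dy_i|).$$
Now differentiate (6). By induction, the term $[b_i]'(y_i)\,w_i\,Dy_i$ strictly dominates the others, so $|Dy_{i+1}|=|x|\,|Dy_i|$. Therefore
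$$|DX_r|=|x|^{k+1}.$$
In particular, $DX_r\ne0$ and $m$ is nonconstant. By Lemma 3, $\omega$ is defined.

**The numerator.** By irreducibility, $y_1\ne0$. If $\zeta_i=0$, then $|[b_i](y_i)|=|y_i|$. As long as $\zeta_1=\dots=\zeta_i=0$, equation (6) therefore gives $|y_{i+1}|=|x|\,|y_i|$ by induction.

Since $y_{k+1}=0$, the $\zeta_i$ are not all zero. We obtain $|y_1|=|x|^{-\alpha}$, so $|P_\infty|=|x|^{1-\alpha}$. By symmetry, $|P_r|=|x|^{1-\alpha'}$. Lemma 3 gives
$$\left|\frac{\omega}{dm/m}\right|=|x|^{-(k-1+\alpha+\alpha')}. \tag{7}$$

**The local parameter.** Put $u=1/w_1$. The value at the third vertex of the last triangle at $s_i$ is
$$w_i^*=[b_i-1](y_i)\,w_i-[b_i-2](y_i)\,y_{i-1}.$$
According to the direction in which the path turns, $w_{i+1}$ is $w_i^*$ or $y_iy_{i+1}-w_i^*$. So each $uw_i$ is a polynomial in $u,y_1,\dots,y_k$, equal to $\pm1$ at $u=0$, $y=\zeta$.

Multiply the $k$ equations (6) by $u$, with $y_0=y_{k+1}=0$. At $u=0$, $y=\zeta$, their Jacobian in $y_1,\dots,y_k$ is diagonal with entries $\pm[b_i]'(\zeta_i)\ne0$. By Hensel's lemma there is a unique solution with residues $\zeta_i$, and it lies in $\mathbb C[[u]]$.

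Since $x^2=4-y_1^2-u^{-2}$, both $x$ and $m$ lie in $\mathbb C((u))$, and $x$ has a simple pole. The functions $m$ and $y_1^2$ generate $\mathbb C(Y)$. So $v(x)=-1$ and $v(m)=\pm1$. Together with (7), this gives $v(\omega)=k-2+\alpha+\alpha'$.

Conversely, take any labelled minimal path. The same power series solution defines a Markoff map with $X_\infty=X_r=0$. If $y_1=0$, then (6) gives successively $y_i=0$ for all $i$, which is excluded. So the solution is a branch at infinity of a curve of irreducible characters. ∎

## 7. Proof of Theorem D

We use the following results of Hatcher and Thurston [HT]:

- A two-bridge knot exterior contains no closed essential surface.
- A connected essential surface with $j$ boundary curves has $\chi=-j(k'-1)$, where $k'$ is the number of interior vertices of some minimal path.
- The knot is hyperbolic unless it is a torus knot, in which case some path has $k'=1$.

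**The knots.** We look for $r$ with three properties:

- (i) the knot is fibred;
- (ii) the denominator $p$ of $r$ is an odd prime;
- (iii) some shortest Farey path from $\infty$ to $r$ has $k$ interior vertices and $b_1,b_k\ge3$.

For $k=2$ take $r=4/11$. This is the fibred knot $6_2$. The path $\infty,0,1/3,4/11$ has $(b_1,b_2)=(3,4)$.

For $k=2N-1\ge3$, take $r=1/(a_1-1/(a_2-\cdots))$ with
$$(a_1,a_2,\dots)=(2,2,2,-2,-2,-2,2,2,2,\dots).$$
There are $N$ blocks of alternating sign. All have length 3 except the last, which has length $j\ge3$. When the denominator is odd, the knot bounds a plumbing of Hopf bands, so it is fibred.

Let $f_0=\infty,f_1,f_2,\dots$ be the path of this expansion. For $i<N$, the vertices $f_{3i-3},\dots,f_{3i+1}$ have a common neighbour $c_i$. The vertices from $f_{3N-3}$ to $r$ have a common neighbour $c_N$.

The $2N-1$ edges $c_if_{3i-1}$ (for $i\le N$) and $f_{3i}f_{3i+1}$ (for $i<N$) are pairwise disjoint, and each separates $\infty$ from $r$. Hence
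$$f_0,\ c_1,\ f_3,\ c_2,\ f_6,\ \dots,\ c_N,\ r$$
is a shortest path. It has $k$ interior vertices, with $b_1=3$ and $b_k=j+1$.

As $j$ varies, $r$ runs through consecutive neighbours of $c_N$. Its denominator therefore runs through an arithmetic progression whose difference is coprime to its terms. Dirichlet's theorem gives a value of $j$ for which (ii) holds.

**The order and the bound.** The knot is hyperbolic, since $k\ge2$. By (iii) we can choose a labelling with $\zeta_1\zeta_k\ne0$. Theorem C gives an ideal point with $v(\omega)=k-2$. This is assertion 2.

A connected separating essential surface has at least two boundary curves. Since $k'\ge k$, it has $-\chi\ge2(k-1)$. This gives assertion 3.

**A connected dual surface.** The meridian has translation length 2 on $T$, because $v(m)=\pm1$. Choose an equivariant map that sends each boundary plane linearly onto the axis of its peripheral group. The boundary of the resulting dual surface meets a meridian exactly twice.

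The standard simplifications make this surface essential without adding boundary curves [CS, S]. Call the result $\Sigma$. It has boundary, because the meridian fixes no vertex. The number of boundary curves is even, because $\Gamma$ preserves the bipartition of $T$. So $\Sigma$ has exactly two boundary curves.

If $\Sigma$ were disconnected, its components would be incompressible Seifert surfaces, and hence fibres by (i). The commutator subgroup of $\Gamma$ would then fix a vertex of $T$. But the commutator trace $2+P_\infty^2$ has a pole at $v$, since $\alpha=0$. So $\Sigma$ is connected, and the bipartition shows that it separates. This proves (a) and (b).

Each side of $\Sigma$ is irreducible and has connected boundary. Compress this boundary as far as possible inside that side. Any remaining component other than a sphere would be a closed incompressible surface in $M$, hence a boundary-parallel torus. This is impossible, since it is disjoint from the essential surface $\Sigma$, which meets $\partial M$. So both sides are handlebodies, proving (c).

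Finally, the non-abelian characters form the zero set of a polynomial in $\mathbb Z[x,\tau]$ that is monic of degree $(p-1)/2$ in $\tau$ [R]. Here $\tau$ is the trace of the quotient of the two generating meridians. At $x=0$ its roots are the numbers $2\cos(2\pi l/p)$ with $1\le l\le(p-1)/2$, coming from the binary dihedral representations.

By (ii), this polynomial is irreducible over $\mathbb Q$. So every component is Galois conjugate to one containing the character of a lift of the holonomy. In particular, $Y$ contains the character of a faithful representation. Its restriction to the non-abelian free group $\pi_1\Sigma$ has non-solvable image, and so is irreducible. This proves (d), and with it assertion 1. ∎
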